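\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\wx}{\langle x \rangle}
\newcommand{\wy}{\langle y \rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf #1.}}{\hfill\fbox{}\par\vspace{.2cm}}
\newcommand{\step}[2]{\par\smallskip\noindent\underline{Step #1} (#2).\ }

\begin{document}
\title{Blow-up with bounded signal in Keller-Segel models coupled to fluid equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a bound on the chemical signal prevents blow-up in the
Keller-Segel-Navier-Stokes system when the reaction rate may change sign.
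In two dimensions it does, for all smooth coefficients. In three dimensions
it does not. We construct solutions, with smooth compactly supported data of
arbitrarily small mass, whose cell density and fluid velocity become unbounded
in finite time while the signal stays between $0$ and $1$. This happens for
constant sensitivity and kinetics of Hill type. It also happens, with a
suitable sensitivity, for every reaction rate that has a simple unstable zero.
\end{abstract}

\section{Introduction}

This paper concerns cells that swim in a viscous fluid and respond to a
chemical which they consume or release. The cell density $n$, the signal $c$,
the velocity $u$ and the pressure $\pi$ solve
\begin{equation}\label{KS}
\left\{
\begin{array}{l}
\partial_t n+u\cdot\na n-\Delta n=-\na\cdot(\chi(c)n\na c),\\[1mm]
\partial_t c+u\cdot\na c-\mu\Delta c=-k(c)n,\\[1mm]
\partial_t u+u\cdot\na u-\Delta u+\na \pi=-n\na\phi,\qquad \na\cdot u=0
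\end{array}\right.
\end{equation}
in $\R^d\times(0,T)$, $d=2,3$. Throughout, $\mu>0$, the sensitivity $\chi$ and
the reaction rate $k$ are in $C^\infty(\R)$, and $\phi(x)$ is smooth with
bounded derivatives of every positive order. Gravity, $\phi=x_d$, is the main
example. For $k\ge0$ this is the oxygen consumption model of Tuval et
al.~\cite{Tuval}, while $k\le0$ describes signal production, as in
\cite{KS}. A rate that changes sign occurs when the cells both take up the
signal and release it in response to its presence. The usual law of this kind is
\begin{equation}\label{hill}
k_p(c)=c-\frac{(2c)^p}{1+(2c)^p},\qquad 0\le c\le1,
\end{equation}
where the integer $p$ is the Hill exponent.

We take data in $\bigcap_mH^m(\R^d)$ with $0\le n_0\in L^1$ and
$\na\cdot u_0=0$. Standard semilinear theory, which needs no sign condition,
gives a unique \emph{regular solution}, continuous in every $H^m$ on a maximal
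interval $[0,T^*)$. It has $n\ge0$, it conserves $\norm{n}_{L^1}$, and
\begin{equation}\label{cont}
T^*<\infty\quad\Longrightarrow\quad
\sup_{t<T^*}\big(\norm{n}_{L^\infty}+\norm{c}_{W^{1,\infty}}+\norm{u}_{L^\infty}\big)=\infty .
\end{equation}
By comparison, the bounds $0\le c\le1$ are preserved whenever
\begin{equation}\label{inv}
k(0)=0\le k(1).
\end{equation}

We recall what is known when $k\ge0$. Winkler \cite{W12} proved global
regularity in convex planar domains under structural conditions on $\chi$ and
$k$. Chae, Kang and Lee \cite{CKL} obtained blow-up criteria in $\R^2$ and
$\R^3$. Building on \cite{Tao}, they also proved global regularity for small
$\norm{c_0}_{L^\infty}$, with the Stokes system when $d=3$, and they asked
whether a large mass can cause blow-up in the plane. Ahn, Kang and Lee
\cite{AKL} recently showed that it cannot, for every smooth $\chi$ and every
smooth $k\ge0$ with $k(0)=0$. For $\chi=1$ and $k(c)=c$, Shi, Wang and Yang
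proved global regularity for large data, with the Stokes system in $\R^3$
\cite{SWY1} and without fluid in bounded domains of any dimension \cite{SWY2}.

Blow-up is known for the classical production model \cite{HV,W13}, and for
its parabolic-elliptic version coupled to the Navier-Stokes equations
\cite{LZ}. There the kinetics impose no bound on the signal. Singular
solutions of consumption models are known when $\chi$ is singular at $c=0$
(see the references in \cite{AKL}). These results suggest that, for smooth
coefficients, the bound on $c$ is what separates regularity from blow-up.

Our objective is to decide whether this is so. It is true in the plane.

\begin{theorem}\label{T1}
Let $d=2$, and let $\chi$ and $k$ be arbitrary smooth functions. If
$T^*<\infty$, then $\sup_{t<T^*}\norm{c(t)}_{L^\infty}=\infty$. In particular,
under \eqref{inv} every regular solution with $0\le c_0\le1$ is global.
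\end{theorem}

Our main result is that it is false in three dimensions.

\begin{theorem}\label{T2}
Let $d=3$. There is an absolute constant $\Lambda$ such that the conclusion
below holds in each of the following cases.
\begin{itemize}
\item[(a)] $\mu>0$ is arbitrary, $k$ satisfies \eqref{inv} and has a zero
$a\in(0,1)$ with $k'(a)<0$, and $\chi$ is a suitable smooth positive function.
\item[(b)] $\mu>0$ and the constant $\chi\ge5$ are arbitrary, and $k$ is a
suitable function in $C_c^\infty((0,1))$.
\item[(c)] $\chi$ is constant, $\mu\ge\Lambda$, $\chi\ge\Lambda\log\mu$,
$p\ge\Lambda\chi$, and $k$ is any smooth function satisfying \eqref{inv} and
$|k-k_p|\le1/\Lambda$ on $[0,1]$.
\end{itemize}
For every $\phi$ and every sufficiently small $T>0$ there are
$n_0,c_0\in C_c^\infty(\R^3)$, with $n_0\ge0$, $0\le c_0\le1$ and
$\norm{n_0}_{L^1}=O(\sqrt T)$, such that the regular solution with data
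$(n_0,c_0,0)$ has $T^*=T$ and $0\le c\le1$. Moreover, with $\tau=T-t$ and
$y=x/\sqrt\tau$,
\begin{equation}\label{asn}
|\tau\, n(x,t)-N(y)|\le C\tau^{\sigma}\wy^{-3/2},
\end{equation}
\begin{equation}\label{asu}
\norm{u(t)}_{L^\infty}\le C\log\frac1\tau,\qquad
u(0,t)=-\frac23\,(e^{\Delta}N)(0)\,\na\phi(0)\log\frac1\tau+O(1).
\end{equation}
Here $\sigma>0$, $\wy=(1+|y|^2)^{1/2}$, and $N$ is smooth, positive and radial.
\end{theorem}

\begin{remark}\rm
To our knowledge these are the first blow-up solutions of \eqref{KS} with
smooth coefficients and bounded signal, even without fluid ($\phi=0$). The
proof also covers the Stokes system. So the results of \cite{SWY1,SWY2} cannot
follow from the bound on $c$ alone. Case (c) shows that the phenomenon
persists under perturbation of $k$.
\end{remark}

\begin{remark}\rm
Among rates $k$ with only simple zeros, the condition in (a) is necessary as
well as sufficient for the existence of a self-similar profile with bounded
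signal; see Remark \ref{nec}.
\end{remark}

\begin{remark}\rm
Theorem \ref{T2} does not settle the three-dimensional problem for general
$\chi$ and $k\ge0$. Our data are adjusted in finitely many directions, and we
do not claim that the blow-up is stable. The growth of $u$ is driven by the
singular buoyancy force, so it says nothing about the unforced Navier-Stokes
equations.
\end{remark}

Several ideas come from earlier work. In the proof of Theorem \ref{T1}, the
fluid estimate, the splitting of $c$, and the use of $\log(1+n/K)$ with
Trudinger's inequality appear in \cite{AKL}. Their Liouville theorem, stated
for nonnegative consumption, is replaced here by a comparison of two measures
of concentration. Fitting the coefficients of a parabolic system to a singular
solution, as we do in (a) and (b), is a familiar device \cite{PS,Mooney}.
Case (c) uses the explicit Keller-Segel profile of \cite{BCKSV} near the
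origin. Treating the fluid as a subcritical perturbation of a self-similar
solution with finitely many unstable directions is the strategy of \cite{LZ}.

Section 2 contains the proof of Theorem \ref{T1}. In Section 3 we construct
the self-similar profiles, and in Section 4 we deduce Theorem \ref{T2}. We
write $\PP$ for the Leray projection and $\norm{\cdot}_q$ for the $L^q$ norm.

\section{Blow-up criterion in two dimensions}

\begin{pf}{Proof of Theorem \ref{T1}}
Suppose that $T=T^*<\infty$ and that $c$ is bounded. Constants may depend on
the data, the coefficients, $T$ and $\sup|c|$, but not on the parameters
$K,\tau,\delta$ below.

\step{1}{The fluid}
The kernel of $e^{t\Delta}\PP$ has $L^q$ norm $Ct^{-1+1/q}$ for $q>1$. By
conservation of mass, $u_1=-\int_0^te^{(t-s)\Delta}\PP(n\na\phi)\,ds$ is
therefore bounded in $L^2\cap L^4$. Ladyzhenskaya's inequality shows that
$u_2=u-u_1$ satisfies
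$\frac d{dt}\norm{u_2}_2^2+\norm{\na u_2}_2^2\le C\norm{u_1}_4^4(1+\norm{u_2}_2^2)$.
Hence, as in \cite[Lemma 3.1]{AKL},
\begin{equation}\label{u4}
\sup_{t<T}\norm{u}_2+\int_0^T\norm{u}_4^4\,dt\le C .
\end{equation}

\step{2}{The signal}
Let $0<\tau<T/2$ and $I=[T-\tau,T)$. Put
$h(t)=e^{\mu(t-T+2\tau)\Delta}c(T-2\tau)$ and $z=c-h$. Then $|z|\le C$,
$z(T-2\tau)=0$ and
\begin{equation}\label{zeq}
\partial_tz-\mu\Delta z=-\na\cdot(uc)-k(c)n .
\end{equation}
Testing with $z$ gives $\frac d{dt}\norm{z}_2^2+\mu\norm{\na z}_2^2\le C$.
Together with the gradient estimate for the heat equation, this yields
\begin{equation}\label{split}
\int_I\norm{\na z}_2^2\,dt\le C\tau,\qquad |\na h|^2\le C/\tau\quad\mbox{for }t\in I.
\end{equation}

\step{3}{Concentration of mass}
For $K>0$ let $v=\log(1+n/K)$ and
\[
P_K(t)=\int\frac{n^2}{K+n}\,dx,\qquad G_K(t)=\int(n-Kv)\,dx\ge0 .
\]
The inequality $-\log(1-\xi)-\xi\ge\xi^2/2$, with $\xi=n/(K+n)$, gives
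\begin{equation}\label{PG}
P_K-G_K\ge\frac K2\int\frac{n^2}{(K+n)^2}\,dx .
\end{equation}
The numbers $\alpha_K=\sup_{t<T}P_K(t)$ decrease to some $\alpha\ge0$ as
$K\to\infty$. We claim that
\begin{equation}\label{ls}
\limsup_{t\to T}G_K(t)\ge\alpha\qquad\mbox{for every }K.
\end{equation}
We may assume $\alpha>0$. Choose $K_j\to\infty$ and $t_j$ with
$P_{K_j}(t_j)\to\alpha$. Then $t_j\to T$, because $n$ is bounded on compact
subintervals of $[0,T)$. Treating $n\le\sqrt{K_j}$ and $n>\sqrt{K_j}$
separately, we find $n^2/(K_j+n)\le n-Kv+\ep_jn$ with constants $\ep_j\to0$.
Integration gives \eqref{ls}.

Set $H=\alpha_K-G_K$. Then $H\ge P_K-G_K\ge0$ and
$\liminf_{t\to T}H\le\alpha_K-\alpha$. By \eqref{split} and \eqref{PG}, on $I$ we have
\begin{align*}
H'&=K\norm{\na v}_2^2-K\int\frac{n}{K+n}\chi(c)\na c\cdot\na v\,dx\\
&\ge\frac K2\norm{\na v}_2^2-CK\norm{\na z}_2^2-\frac C\tau H .
\end{align*}
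Multiplying by $e^{C(t-T+\tau)/\tau}$ and integrating, we obtain
\[
K\int_I\norm{\na v}_2^2\,dt\le C(\alpha_K-\alpha)+CK\tau .
\]
Given $\delta\in(0,1)$, take $K>2/T$ so large that $\alpha_K-\alpha\le\delta$,
and put $\tau=\delta/K$. Then $\int_I\norm{\na v}_2^2\,dt\le C\tau$. So there
is $t_0\in I$ with $\norm{\na v(t_0)}_2+\norm{\na z(t_0)}_2\le C_1$.

Trudinger's inequality in the form of \cite{AT} states that
$\int(e^{w^2}-1)\le C\norm{w}_2^2$ if $w\in H^1(\R^2)$ and $\norm{\na w}_2\le1$.
Since $(e^v-1)^2\le C(e^{v^2/C_1^2}-1)$ and $v^2\le n/K$, it gives
\begin{equation}\label{small}
\norm{n(t_0)}_2^2=K^2\int(e^{v(t_0)}-1)^2dx\le CK=C\delta/\tau .
\end{equation}

\step{4}{Continuation}
Let $\delta$ be small, and let $[t_0,t_1)\subset I$ be the maximal interval on
which $\norm{n}_2^2<1/\tau$. We test \eqref{zeq} with $-\Delta z$ and use
$\norm{\na z}_4^2\le C\norm{z}_\infty\norm{\Delta z}_2$. This gives
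\[
\frac d{dt}\norm{\na z}_2^2+\frac\mu2\norm{\Delta z}_2^2
\le C\big(\norm{n}_2^2+\tau^{-1}\norm{u}_2^2+\norm{u}_4^4\big),
\]
and so $\int_{t_0}^{t_1}\norm{\Delta z}_2^2\,dt\le C$ by \eqref{u4}. Next,
\[
\frac d{dt}\norm{n}_2^2+\norm{\na n}_2^2\le C\int n^2|\na c|^2dx
\le\frac C\tau\norm{n}_2^2+C\norm{n}_2\norm{\na n}_2\norm{\Delta z}_2 .
\]
By Young's and Gronwall's inequalities and \eqref{small},
$\norm{n}_2^2\le C_2\delta/\tau$ on $[t_0,t_1)$. Choosing $\delta<1/(2C_2)$
forces $t_1=T$. Thus $n$ is bounded in $L^2$ on $[0,T)$.

The vorticity equation now bounds $u$ in $H^1$, hence in $L^4\cap L^8$.
Duhamel's formula and the singular Gronwall inequality then bound, in this
order, $\norm{u}_\infty$, $\norm{\na c}_4$, $\norm{n}_\infty$ and
$\norm{\na c}_\infty$. The time singularities that occur are at most
$(t-s)^{-3/4}$. This contradicts \eqref{cont}.
\end{pf}

\section{Self-similar profiles}

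From now on $d=3$ and $r=|y|$. A \emph{profile} is a pair $(N,\Theta)$ of
smooth radial functions that solves
\begin{equation}\label{prof}
\begin{aligned}
&\Delta N-\na\cdot(N\chi(\Theta)\na\Theta)=N+\tfrac12y\cdot\na N,\\
&\mathcal D\Theta:=\mu\Delta\Theta-\tfrac12y\cdot\na\Theta=Nk(\Theta),
\end{aligned}
\end{equation}
and satisfies
\[
0<N\le C\wy^{-2},\qquad |\na\Theta|\le C\wy^{-3},\qquad 0<\inf\Theta\le\sup\Theta<1 .
\]
A profile gives the following solution of \eqref{KS} for $t<0$, with $u=0$ and $\phi=0$:
\begin{equation}\label{ss}
n_*(x,t)=|t|^{-1}N(x/\sqrt{|t|}),\qquad c_*(x,t)=\Theta(x/\sqrt{|t|}).
\end{equation}

\begin{proposition}\label{P1}
A profile exists in each of the cases (a), (b), (c) of Theorem \ref{T2}.
\end{proposition}

Let $V'=\chi(\Theta)\Theta'$. One integration turns the first equation of
\eqref{prof} into
\begin{equation}\label{first}
r^2(N'-NV')=\frac12\Big(r^3N-\int_0^rN\rho^2d\rho\Big).
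\end{equation}
Cases (a) and (b) rest on an explicit solution of \eqref{first} with bounded
$V$. With $s=r^2$ and $\xi=1/(1+s)\in(0,1]$, it is
\begin{equation}\label{expl}
N_0=\frac{s^2+s+12}{(1+s)^3}=\xi(1-\xi+12\xi^2),\qquad
V_0=\int_0^\xi\frac{1+36\zeta}{1-\zeta+12\zeta^2}\,d\zeta .
\end{equation}
Indeed,
\[
\int_0^rN_0\rho^2d\rho=\frac{r^3(4+s)}{(1+s)^2},\qquad
\partial_sN_0=-\frac{s^2+35}{(1+s)^4},\qquad N_0\partial_sV_0=-\frac{s+37}{(1+s)^4},
\]
so both sides of \eqref{first} equal $2r^3(2-s)(1+s)^{-3}$. The map
$\xi\mapsto V_0$ is a smooth diffeomorphism of $[0,1]$ onto $[0,\bar V]$, where
\[
\bar V=\frac32\log12+\frac5{\sqrt{47}}\Big(\arctan\frac{23}{\sqrt{47}}+\arctan\frac1{\sqrt{47}}\Big)<5 .
\]

\begin{pf}{Proof of Proposition \ref{P1}, case (b)}
Put $\Theta=\frac12+(V_0-\bar V/2)/\chi$. As a function of $\xi$, it is a
diffeomorphism of $[0,1]$ onto a compact interval in $(0,1)$. For a function
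$f$ of $\xi$,
\[
\mathcal Df=\xi\big[4\mu(1-\xi)\xi^2f_{\xi\xi}+\big(\mu\xi(2-8\xi)+1-\xi\big)f_\xi\big].
\]
Hence $\mathcal D\Theta/N_0$ is smooth in $\xi\in[0,1]$. It therefore equals
$k(\Theta)$ for some $k\in C_c^\infty((0,1))$, and $(N_0,\Theta)$ is a profile.
\end{pf}

\begin{pf}{Proof of Proposition \ref{P1}, case (a)}
We look for $\lambda>0$ and a solution of $\mathcal D\Theta=\lambda N_0k(\Theta)$
with values in $(0,1)$ that is smooth in $\xi\in[0,1]$ and has $\Theta_\xi>0$.
Then $\chi(\Theta)=dV_0/d\Theta$ defines a smooth positive function, which we
extend to $\R$, and $(\lambda N_0,\Theta)$ is a profile. Since $\lambda$ is
free, we may assume that $-2\le k'\le-\frac12$ on some interval
$[a-\ep_1,a+\ep_1]\subset(0,1)$.

Let $q=r^2e^{-r^2/4\mu}$. Let $dm$ be the probability measure proportional to
$qN_0\,dr$, and $m(r)$ its distribution function. For $f\in C[0,\infty]$ with
$\int f\,dm=0$ put
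\[
\mathcal Tf(r)=\frac1\mu\int_r^\infty\frac1{q(\rho)}\int_0^\rho qN_0f\,d\rho'\,d\rho,
\qquad\mbox{so that}\qquad-\mathcal D\mathcal Tf=N_0f .
\]
The inner integral also equals $-\int_\rho^\infty qN_0f$. Therefore
$|(\mathcal Tf)'|$ is bounded by $C\norm{f}_\infty\min(r,r^{-3})$, and also by
$C\norm{f}_{L^1(m)}/q$. So $\mathcal T$ is compact, and for every $\eta>0$
\begin{equation}\label{ehr}
\norm{\mathcal Tf}_\infty\le\eta\norm{f}_\infty+C_\eta\norm{f}_{L^1(m)} .
\end{equation}
If $f$ is nonincreasing, then $\int_0^\rho f\,dm$ is a concave function of
$m(\rho)$ that vanishes at $0$ and $1$ and has maximum
$\frac12\norm{f}_{L^1(m)}$. In that case $\mathcal Tf$ is nonincreasing and
\begin{equation}\label{low}
\mathcal Tf(1)-\mathcal Tf(2)\ge c_1\norm{f}_{L^1(m)},\qquad c_1>0 .
\end{equation}

For $K\ge1$ let $\mathcal W$ be the closed convex set of nonincreasing
$W\in C[0,\infty]$ with $0\le W\le K$ and $W(1)-W(2)=1$. Put $\ep=\ep_1/K$.
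For each $W\in\mathcal W$ there is a unique $b\in[0,K]$ such that
\[
f=-\ep^{-1}k\big(a+\ep(W-b)\big)
\]
has mean zero. This $f$ is nonincreasing, with $\norm{f}_\infty\le2K$ and
$f(1)-f(2)\ge\frac12$. Hence $\norm{f}_{L^1(m)}\ge c_2>0$, with $c_2$
independent of $K$. By \eqref{ehr} and \eqref{low},
\[
\widetilde W=\frac{\mathcal Tf}{\mathcal Tf(1)-\mathcal Tf(2)}
\le\frac{2\eta K}{c_1c_2}+\frac{C_\eta}{c_1}\le K ,
\]
if we choose first $\eta$ small and then $K$ large. The map
$W\mapsto\widetilde W$ is continuous and compact on $\mathcal W$, so by
Schauder's theorem it has a fixed point $W=\lambda\mathcal Tf$. Then
$\Theta=a+\ep(W-b)$ solves $\mathcal D\Theta=\lambda N_0k(\Theta)$.

We have $\Theta'<0$ for $r>0$ and $\Theta(0)>a>\Theta(\infty)$, so
$\Delta\Theta(0)<0$. By elliptic regularity $\Theta$ is a smooth function of
$s\ge0$, and $\Theta_s<0$. Near infinity we use $z=1/s$ and
$F(z)=sN_0k(\Theta)$. The integral equation becomes
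\[
\Theta_z=\frac\lambda{4\mu}\int_0^\infty e^{-\vartheta/4\mu}(1+\vartheta z)^{-1/2}
F\Big(\frac z{1+\vartheta z}\Big)\,d\vartheta .
\]
If $\Theta$ is $C^j$ in $z\in[0,1]$, so is the right side. Hence $\Theta$ is
smooth up to $z=0$, where $\Theta_z=\lambda k(\Theta(\infty))>0$.
\end{pf}

In case (c) the coefficients are prescribed. The cells produce the signal for
$r\ll\sqrt\mu$, and there the profile is close to that of the
parabolic-elliptic Keller-Segel system. Consumption for $r\gtrsim\sqrt\mu$
keeps the signal bounded. Put
\[
\Theta=\tfrac12+V/\chi,\qquad N=\frac{2\mu M'}{\chi r^2},\quad M(0)=0,\qquad B=-r^2V' ,
\]
and $g(V)=-2k(\frac12+V/\chi)$. Then \eqref{prof} becomes
\begin{equation}\label{MB}
M''-\Big(\frac2r+\frac r2\Big)M'+\frac M2+\frac{BM'}{r^2}=0,\qquad
B'-\frac{r}{2\mu}B=M'g(V).
\end{equation}
The first equation with $B=M$ has the solution $M_*=4r^3/(2+r^2)$ of
\cite{BCKSV}. Note that $M_*'$ is comparable to $\min(r^2,1)$. The
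linearization at $M_*$ is
\[
\mathcal L\varphi=\varrho^{-1}(\varrho\varphi')'+\Big(\frac12+\frac{M_*'}{r^2}\Big)\varphi,
\qquad\varrho=r^{-2}(2+r^2)^2e^{-r^2/4}.
\]
The absence of a kernel is contained in the spectral analysis of \cite{GS}.
We include a short direct proof.

\begin{lemma}\label{L1}
There is a linear integral operator $\mathcal G$ with the following property.
If $f$ is continuous and $|f|\le\min(r^3,1)$, then $\varphi=\mathcal Gf$
satisfies $\mathcal L\varphi=f$, $\varphi(0)=0$ and $|\varphi'|\le CM_*'$.
\end{lemma}

\begin{pf}{Proof}
By the classical theory of singular points, $\mathcal L\varphi=0$ has
solutions $1+O(r^2)$ and $r^3(1+O(r^2))$ near $0$. Near infinity it has
solutions asymptotic to $r$ and to $r^{-4}e^{r^2/4}$. These expansions may be
differentiated. Let $\varphi_1\sim r^3$ at $0$ and $\varphi_2\sim r$ at
infinity. We show that they are independent.

The function $\varphi_0=rM_*'-M_*=16r^3(2+r^2)^{-2}$ comes from translation of
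the blow-up time and satisfies $\mathcal L\varphi_0=\varphi_0$. So the smooth
even function $h=\varphi_1/\varphi_0$ solves
\[
h''+Ah'+h=0,\qquad A=\frac4r-\frac r2-\frac{4r}{2+r^2}.
\]
Put $\psi=-h'/r$, so that $\psi(0)=h(0)/5>0$. We differentiate the equation
and use $(rA)'+r=-16r(2+r^2)^{-2}$. This gives
\[
(\varpi\psi')'=16(2+r^2)^{-2}\varpi\psi,\qquad\varpi=r^6(2+r^2)^{-2}e^{-r^2/4}.
\]
Thus $\varpi\psi'$ is positive and increasing. Hence $|\varphi_1|$ grows faster
than any power of $r$, which proves independence.

Multiply $\varphi_2$ by a constant so that
$\varrho(\varphi_1\varphi_2'-\varphi_1'\varphi_2)=1$, and set
\[
\mathcal Gf=\varphi_2\int_0^r\varrho\varphi_1f\,d\rho+\varphi_1\int_r^\infty\varrho\varphi_2f\,d\rho .
\]
By the expansions above, the two terms of $(\mathcal Gf)'$ are $O(r^6)$ and
$O(r^2)$ near $0$, and $O(1)$ and $O(1/r)$ near infinity.
\end{pf}

\begin{pf}{Proof of Proposition \ref{P1}, case (c)}
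Let $\mu\ge2$, $\ep\le\frac12$ and $\delta\le\frac1{100}$. The constants $C$
and $\kappa$ in this proof are absolute. Define
\[
\omega(r)=e^{r^2/4\mu}\min\Big\{\int_0^re^{-\rho^2/4\mu}M_*'\,d\rho,\ \int_r^\infty e^{-\rho^2/4\mu}M_*'\,d\rho\Big\}.
\]
Then $\omega\le C\min(M_*,\mu/r)$, and so
$\Omega:=4\int_0^\infty\omega r^{-2}dr\le C\log\mu$. By \eqref{hill} we have
$g=g_1+g_2$, where
\[
g_1(V)=\tanh\Big(\frac p2\log\Big(1+\frac{2V}\chi\Big)\Big),\qquad
|g_2(V)|\le\frac{2|V|}\chi+\frac2\Lambda .
\]
If $\Lambda$ is large in terms of $\delta$, then on $[-\Omega,\Omega]$ the
function $g_1$ is strictly increasing, $|g_1(V)|\ge\tanh(\Lambda|V|/2)$,
$|g_2|\le\delta$ and $|V|/\chi\le\delta$.

Let $\mathcal K$ be the nonempty closed convex set of pairs $(\varphi,V)$ in
$C^1_{\rm loc}[0,\infty)^2$ with
\[
\varphi(0)=0,\qquad|\varphi'|\le\ep M_*',\qquad|V|\le\Omega,\qquad
\tfrac14\omega\le-r^2V'\le4\omega .
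\]
Given such a pair, put
\[
M=M_*+\varphi,\qquad Z=\int_0^\infty e^{-\rho^2/4\mu}M'd\rho,\qquad
m(r)=\frac1Z\int_0^re^{-\rho^2/4\mu}M'd\rho .
\]
We use $m\in[0,1)$ as a coordinate. Observe that
\begin{equation}\label{om}
\tfrac12\omega\le e^{r^2/4\mu}Z\min(m,1-m)\le2\omega .
\end{equation}
The number $Z$ is comparable to $\sqrt\mu$, and so is $r$ when
$\frac14\le m\le\frac34$. Hence $-dV/dm\ge\kappa>0$ on that interval. We
enlarge $\Lambda$ so that $\tanh(\Lambda\kappa\delta/2)\ge1-\delta$.

For $-V(0)\le b\le-V(\infty)$ we have $|V+b|\le\Omega$. Consider
\[
G=g_1(V+b)+g_2(V).
\]
If $V+b\le0$ at $m=\frac12-3\delta$, then $g_1(V+b)\le-1+\delta$ for
$m\ge\frac12-2\delta$, and so
\[
\int_0^1G\,dm\le\big(\tfrac12-3\delta\big)-(1-\delta)\big(\tfrac12+2\delta\big)+\delta<0 .
\]
Likewise the integral is positive if $V+b\ge0$ at $m=\frac12+3\delta$. Thus
there is a unique $b$ with $\int_0^1G\,dm=0$, and we fix it. The zero $r_0$ of
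$V+b$ satisfies $|m(r_0)-\frac12|<3\delta$. Consequently $|G|\le2$ and
\begin{equation}\label{G}
|G-1|\le2\delta\ \mbox{ for }m\le\tfrac12-4\delta,\qquad
|G+1|\le2\delta\ \mbox{ for }m\ge\tfrac12+4\delta .
\end{equation}
It follows that $\int_0^mG\,dm'$ lies between $\frac12\min(m,1-m)$ and $2\min(m,1-m)$.

Now define
\[
\widetilde B=e^{r^2/4\mu}\int_0^re^{-\rho^2/4\mu}M'G\,d\rho,\qquad
\widetilde V=-\int_{r_0}^r\frac{\widetilde B}{\rho^2}\,d\rho,\qquad
\widetilde\varphi=-\mathcal G\Big[\frac{\varphi\varphi'+(\widetilde B-M)M'}{r^2}\Big].
\]
By \eqref{om}, $\frac14\omega\le\widetilde B\le4\omega$, and hence
$|\widetilde V|\le\Omega$. We also have
\[
|\widetilde B-M|\le C(\delta+r/\sqrt\mu)M_* .
\]
For $m\le\frac14$ this follows from \eqref{G} and $r\le C\sqrt\mu$. For
$m\ge\frac14$ it follows from $\omega\le CM_*$ and $r\ge\sqrt\mu/C$. Since
$M_*M_*'/r^2\le C\min(r^3,1/r)$, Lemma \ref{L1} gives
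\[
|\widetilde\varphi'|\le C(\ep^2+\delta+\mu^{-1/2})M_*'\le\ep M_*' ,
\]
provided that we choose $\ep$ small, then $\delta$ small, and finally $\Lambda$ large.

So $(\varphi,V)\mapsto(\widetilde\varphi,\widetilde V)$ maps $\mathcal K$ into
itself. It is continuous, by dominated convergence and the uniqueness of $b$
and $r_0$. Its image is relatively compact, because $\widetilde\varphi''$ and
$\widetilde V''$ are uniformly bounded on bounded intervals. The
Schauder-Tychonoff theorem gives a fixed point. There $V(r_0)=0$, so $b=0$ and
$G=g(V)$, and \eqref{MB} holds. The resulting $N$ and $\Theta$ satisfy the
bounds required of a profile. Their gradients are bounded near $0$ (for $N$,
by \eqref{first}). So they solve \eqref{prof} weakly in $\R^3$, and they are
smooth by elliptic regularity.
\end{pf}

\begin{remark}\label{nec}\rm
If a profile exists, then $k(c_1)>0>k(c_2)$ for some $0\le c_1<c_2\le1$.
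Otherwise there is $a$ with $(c-a)k(c)\ge0$ on $[0,1]$. Testing the second
equation of \eqref{prof} with $(\Theta-a)e^{-r^2/4\mu}$ then shows that
$\Theta$ is constant. Testing the first with $e^{-r^2/4}$ gives
$\int Ne^{-r^2/4}dy=0$, a contradiction.
\end{remark}

\section{Proof of Theorem \ref{T2}}

Fix a profile given by Proposition \ref{P1}. The solution \eqref{ss} has
infinite mass and ignores the fluid. We remove both defects by a perturbation
argument. In view of \eqref{inv}, we may modify $\chi$ and $k$ outside $[0,1]$
so that they are bounded together with all their derivatives.

\begin{pf}{Proof of Theorem \ref{T2}}
\step{1}{The space and the rescaling}
Let $X$ be the Banach space of triples $w=(\eta,\gamma,v)$ for which
$\wx^{3/2}\eta$, $\wx^{1/2}\na\gamma$ and the vector field $v$ are continuous
and vanish at infinity. Its norm is
\[
\norm{w}=\|\wx^{3/2}\eta\|_\infty+|\gamma(0)|+\|\wx^{1/2}\na\gamma\|_\infty+\norm{v}_\infty .
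\]
We have $|\gamma|\le C\norm{w}\wx^{1/2}$, and $\gamma=o(|x|^{1/2})$ at
infinity. So $C_c^\infty$ is dense in each component, by cutting off and
mollifying. The semigroup $S(t)=(e^{t\Delta},e^{\mu t\Delta},e^{t\Delta})$ is
strongly continuous on $X$, with $\norm{S(t)}\le C_0$ for $0\le t\le1$. Fix
$\ell\in(0,\frac1{16}]$ with $C_0\sqrt\ell\le\frac14$, and put
\[
\mathcal Rw(x)=\big(\ell^2\eta(\ell x),\gamma(\ell x),\ell v(\ell x)\big).
\]
Since $\wx\le\langle\ell x\rangle/\ell$, the operator $\mathcal R$ is the sum
of the rank one map $w\mapsto(0,\gamma(0),0)$ and an operator of norm at most
$\sqrt\ell$.

\step{2}{Evolution over one scale}
Consider \eqref{KS} for $-1\le t\le-\ell^2$, with $\na\phi$ replaced by a
bounded field $\mathbf g$. For $(n,c,u)=(n_*+\eta,c_*+\gamma,v)$ it reads
\begin{equation}\label{pert}
\begin{gathered}
\partial_t\eta-\Delta\eta=-\na\cdot F,\qquad\partial_t\gamma-\mu\Delta\gamma=-f,\\
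\partial_tv-\Delta v=-\PP\na\cdot(v\otimes v)-\PP(n\mathbf g),
\end{gathered}
\end{equation}
where
\[
F=n(v+\chi(c)\na c)-n_*\chi(c_*)\na c_*,\qquad f=v\cdot\na c+nk(c)-n_*k(c_*).
\]
The parts of $F$ and $f$ that are linear in $w$ are
\begin{align*}
F_1&=\eta\chi(c_*)\na c_*+n_*\big(v+\chi(c_*)\na\gamma+\chi'(c_*)\gamma\na c_*\big),\\
f_1&=v\cdot\na c_*+\eta k(c_*)+n_*k'(c_*)\gamma .
\end{align*}
By the decay of the profile,
\begin{equation}\label{lin}
|F_1|\le C\norm{w}\wx^{-2},\qquad|f_1|\le C\norm{w}\wx^{-3/2}.
\end{equation}
On the ball $\norm{w}\le\ep\le1$, the maps $w\mapsto\wx^{3/2}(F-F_1)$ and
$w\mapsto\wx^{1/2}(f-f_1)$ are Lipschitz with constant $C\ep$, with values in
the continuous functions vanishing at infinity. This follows from Taylor's
formula and the following bounds, valid for any $w_1,w_2$ in the unit ball:
\[
|\gamma_1\na\gamma_2|+|\gamma_1\gamma_2\na c_*|\le C,\qquad
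|\eta_1\gamma_2|+|n_*\gamma_1\gamma_2|\le C\wx^{-1}.
\]
For $0<t\le1$ and $\beta\ge0$ we have the standard estimates
\begin{equation}\label{heat}
\begin{gathered}
\|\wx^\beta\na^je^{t\Delta}h\|_\infty\le Ct^{-j/2}\|\wx^\beta h\|_\infty,\\
\|e^{t\Delta}\PP\na\cdot h\|_\infty\le Ct^{-1/2}\norm{h}_\infty,\qquad
\|e^{t\Delta}\PP h\|_\infty\le Ct^{-3/8}\norm{h}_4 ,
\end{gathered}
\end{equation}
and $\wx^{-3/2}\in L^4(\R^3)$.

We can therefore solve the Duhamel form of \eqref{pert} by contraction in
$C([-1,-\ell^2];X)$, using an exponential weight in time to absorb the linear
terms. If the datum $w$ at $t=-1$ and $\norm{\mathbf g}_\infty$ are small, the
solution has norm at most $C(\norm{w}+\norm{\mathbf g}_\infty)$. Let
$\Phi_{\mathbf g}(w)$ be the image under $\mathcal R$ of its value at
$t=-\ell^2$. Define $Lw$ in the same way from the linear problem with right
sides $(-\na\cdot F_1,-f_1,0)$. The same estimates, applied to differences,
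give $\Phi_{\mathbf g}=L+E_{\mathbf g}$ with
\begin{equation}\label{E}
\norm{E_{\mathbf g}(0)}\le C\norm{\mathbf g}_\infty,\qquad
{\rm Lip}\big(E_{\mathbf g}|_{\{\norm{w}\le\ep\}}\big)\le C(\ep+\norm{\mathbf g}_\infty).
\end{equation}

\step{3}{Finitely many unstable directions}
By \eqref{lin} and \eqref{heat}, the Duhamel terms in $\eta$ and $\na\gamma$
for the linear problem decay like $\wx^{-2}$ and $\wx^{-3/2}$, which is faster
than the norm requires. They are also bounded in $C^{1/2}$. Both bounds are
uniform for $\norm{w}\le1$. By the Arzel\`a-Ascoli theorem,
$L-\mathcal RS(1-\ell^2)$ is compact. By Step 1, $L$ is then a compact
perturbation of an operator of norm at most $\frac14$.

Hence the spectrum of $L$ in $|z|>\frac14$ consists of isolated eigenvalues of
finite multiplicity. Choose $\theta\in(\frac12,1)$ so that the circle
$|z|=\theta$ does not meet it. Let $P$ be the Riesz projection for the part
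outside this circle. It is real and of finite rank, and for some
$\theta_-<\theta<\theta_+$,
\begin{equation}\label{dich}
\|L^j(1-P)\|\le C\theta_-^j,\qquad\|L^{-j}P\|\le C\theta_+^{-j},\qquad j\ge0 .
\end{equation}
The last component of $L^jw$ has norm at most $\ell^j\norm{w}$. Writing
$w=L^jL^{-j}w$ and using $\ell<\theta_+$, we see that the last component
vanishes for $w\in PX$. By density there is a linear map
\[
J:PX\to C_c^\infty\times C_c^\infty\times\{0\}\qquad\mbox{with}\qquad PJ={\rm id}.
\]

\step{4}{Choice of the data}
Let $\zeta_R=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty$, $0\le\zeta\le1$ and
$\zeta=1$ on the unit ball. Put
\[
w^R=\big((\zeta_R-1)N,(\zeta_R-1)\Theta,0\big),\qquad
\rho_j=\ell^j\sqrt T,\qquad\mathbf g_j(x)=\rho_j(\na\phi)(\rho_jx).
\]
Then $\|w^R\|\le CR^{-1/2}$ and $\norm{\mathbf g_j}_\infty\le C\theta^j\sqrt T$.

Consider sequences $(w_j)_{j\ge0}$ with $|w|_\theta:=\sup_j\theta^{-j}\norm{w_j}\le\ep$.
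Given one, put $e_j=E_{\mathbf g_j}(w_j)$ and define
\[
\xi=-Pw^R-\sum_{i\ge0}L^{-i-1}Pe_i,\qquad
\widetilde w_0=w^R+J\xi,\qquad\widetilde w_{j+1}=L\widetilde w_j+e_j .
\]
Then
\[
\widetilde w_j=L^j(1-P)\widetilde w_0+\sum_{i<j}L^{j-1-i}(1-P)e_i-\sum_{i\ge j}L^{j-1-i}Pe_i .
\]
By \eqref{E} and \eqref{dich},
\[
\norm{\xi}+|\widetilde w|_\theta\le C(R^{-1/2}+\sqrt T+\ep^2),
\]
and the map $(w_j)\mapsto(\widetilde w_j)$ has Lipschitz constant at most
$C(\ep+\sqrt T)$. Fix $\ep$ small and then $R$ large. For all small $T$ this
map is a contraction of the ball $|w|_\theta\le\ep$. Its fixed point satisfies
\begin{equation}\label{orbit}
w_{j+1}=\Phi_{\mathbf g_j}(w_j),\qquad\norm{w_j}\le\ep\theta^j,\qquad
w_0=w^R+J\xi,\quad\norm{\xi}\le\ep .
\end{equation}

Write $J\xi=(\eta_0,\gamma_0,0)$ and set
\[
n_0(x)=T^{-1}(\zeta_RN+\eta_0)(x/\sqrt T),\qquad
c_0(x)=(\zeta_R\Theta+\gamma_0)(x/\sqrt T).
\]
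The functions $\eta_0,\gamma_0$ are $O(\ep)$ and are supported in a fixed
ball, on which $\zeta_R=1$. So for our choice of $\ep$ and $R$ we have
$n_0\ge0$ and $0\le c_0\le1$. Also $n_0,c_0\in C_c^\infty$ and
$\norm{n_0}_1\le CR\sqrt T$.

\step{5}{Blow-up of the density}
The rescaling $(\rho_j^2n,c,\rho_ju)(\rho_jx,T+\rho_j^2t)$ turns \eqref{KS} on
$[T-\rho_j^2,T-\rho_{j+1}^2]$ into the problem of Step 2 with
$\mathbf g=\mathbf g_j$. By \eqref{orbit}, the solutions with data $w_j$ fit
together to a mild solution of \eqref{KS} on $[0,T)$ with data $(n_0,c_0,0)$.
Its velocity is divergence free by Duhamel's formula.

On compact subintervals this solution is bounded in
$(L^4\cap L^\infty)\times W^{1,\infty}\times L^\infty$. (The signal is bounded
because $c_0$ and $u\cdot\na c+k(c)n$ are.) Mild solutions in this class are
unique, by \eqref{heat} and the singular Gronwall inequality. So it is the
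regular solution, and $T^*\ge T$ by \eqref{cont}. In particular $0\le c\le1$.
Define $\sigma\in(0,\frac18)$ by $\theta=\ell^{2\sigma}$. Then \eqref{orbit}
and Step 2 give \eqref{asn}, together with
\begin{equation}\label{ucrude}
\norm{u(t)}_\infty\le C\tau^{\sigma-1/2}.
\end{equation}
From here on, constants may depend on $T$. Since $\tau n(0,t)\to N(0)>0$, we have $T^*=T$.

\step{6}{Blow-up of the velocity}
Write $u=u_1+u_2$, where
\[
u_1=-\int_0^te^{(t-s)\Delta}\PP(n\na\phi)\,ds,\qquad
u_2=-\int_0^te^{(t-s)\Delta}\PP\na\cdot(u\otimes u)\,ds .
\]
By \eqref{asn}, $\norm{n(s)}_4\le C(T-s)^{-5/8}$. So \eqref{heat} gives
$\norm{u_1}_\infty\le C\log(1/\tau)$.

Suppose that $\norm{u}_\infty\le C\tau^{\beta-1/2}$. Then
$\norm{u_2}_\infty\le C\int_0^t(t-s)^{-1/2}(T-s)^{2\beta-1}ds$. If
$\beta<\frac14$, this allows us to replace $\beta$ by $2\beta$. If
$\beta>\frac14$, it shows that $u_2$ is bounded. By \eqref{ucrude} we may start
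from an irrational $\beta\in(0,\sigma]$. After finitely many steps we conclude
that $u_2$ is bounded, which proves the first part of \eqref{asu}.

Let $\bar n(s)=n_*(\cdot,s-T)$. By \eqref{asn} and
$|\na\phi(x)-\na\phi(0)|\le C|x|$,
\[
\norm{n(s)\na\phi-\bar n(s)\na\phi(0)}_4\le C(T-s)^{\sigma-5/8}+C(T-s)^{-1/8}.
\]
So replacing $n\na\phi$ by $\bar n\na\phi(0)$ changes $u_1$ by a bounded
function. The spherical average of the kernel of $e^{t\Delta}\PP$ is
$\frac23$ times the heat kernel times the identity matrix. Since $\bar n$ is radial,
\[
u(0,t)=-\frac23\na\phi(0)\int_0^t(e^{\vartheta\Delta}N)(0)\,\frac{ds}{T-s}+O(1),
\qquad\vartheta=1-\frac\tau{T-s}.
\]
Finally, $|(e^{\vartheta\Delta}N)(0)-(e^\Delta N)(0)|\le C(1-\vartheta)$ and
$\int_0^t\tau(T-s)^{-2}ds\le1$. This gives the second part of \eqref{asu}.
\end{pf}

\end{document}
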